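\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZF}{\mathrm{Z}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\title{On friable Fourier coefficients of cusp forms at primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{11F30, 11F80, 11N25, 11R45}
\keywords{Largest prime factor, Fourier coefficients of cusp forms, friable integers, Chebotarev density theorem}

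\begin{abstract}
Let $f$ be a non-CM normalized cuspidal Hecke eigenform of even weight with integer coefficients $a_f(n)$. Bilu, Gun and Naik showed that the largest prime factor $P(a_f(p))$ exceeds $(\log p)^{1/8}(\log\log p)^{3/8-\e}$ outside a set of primes of density zero. Using the recently obtained zero-free half-plane for Dedekind zeta functions, we prove that
$$
\#\{p\le x : P(a_f(p))\le x^{1/u}\}\ll \pi(x)\,u^{-u/16}+x^{19/20}
$$
uniformly for all $u\ge1$, and that $P(a_f(p))>p^{1/16}$ for more than half of the primes. Under GRH we reach $p^{1/4-\e}$ for a positive proportion of the primes, where the earlier exponent was $1/14$. We also prove an upper bound of the same shape for the non-zero coefficients of every cusp form of weight at least two with algebraic integer coefficients, eigenform or not. In this generality the decay $u^{-cu}$ is optimal apart from the value of $c$.
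\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

The letters $p,q,\ell$ always stand for primes, and $\pi(x)$ counts the primes up to $x$. We write $P(n)$ for the largest prime factor of an integer $n$, putting $P(0)=P(\pm1)=1$, and we call $n$ \emph{$y$-friable} if $P(n)\le y$. Densities of sets of primes are natural densities relative to the set of all primes, and ``almost all'' means density one.

Let $f(z)=\sum_{n\ge1}a_f(n)e^{2\pi inz}$ be a non-CM normalized cuspidal Hecke eigenform of even weight $k\ge2$ for $\Gamma_0(N)$, with rational integer coefficients. Atkin and Serre \cite{Se76} asked whether $|a_f(p)|\gg_\e p^{(k-3)/2-\e}$ for large $p$ when $k\ge4$. The non-Archimedean counterpart of their question is to bound $P(a_f(p))$ from below.

The work of Murty, Murty and Saradha \cite{MMS} gives the lower bound $\exp((\log\log p)^{1-\e})$ for almost all $p$. Bilu, Gun and Naik \cite[Theorem 1]{BGN} improved this to
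\begin{equation}\label{bgn}
P(a_f(p))>(\log p)^{1/8}(\log\log p)^{3/8-\e}
\end{equation}
for almost all $p$. Gun and Naik \cite{GN} treated coefficients at prime powers. Much more was known under the Generalized Riemann Hypothesis (GRH). Building on work of Murty and Murty \cite{MM}, Theorems 3 and 4 of \cite{BGN} show under GRH that
\begin{equation}\label{bgn2}
P(a_f(p))>p^{g(p)}
\end{equation}
for almost all $p$ whenever $g(p)\to0$, and that
\begin{equation}\label{bgn3}
P(a_f(p))\gg p^{1/14}(\log p)^{2/7}
\end{equation}
on a set of primes of lower density at least $1-\frac{2}{13(k-1)}$.

For $1/2\le\beta<1$, consider the assertion
\begin{center}
$\ZF(\beta)$: \emph{no Dedekind zeta function has a zero with $\Re s>\beta$.}
\end{center}
By GRH we mean $\ZF(1/2)$. After the proof of the quasi-Riemann hypothesis for Dirichlet $L$-functions \cite{OAI}, Cureton and Thorner obtained $\ZF(31/32)$ (see the introduction of \cite{Liu}). The Main Theorem of Liu \cite{Liu} gives $\ZF(\beta)$ with $\beta=0.874886\ldots$, and in particular
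\begin{equation}\label{liu}
\ZF(0.8749)\ \text{ is true.}
\end{equation}
We use this result, at present a preprint, as a black box, and all our unconditional statements depend on it. A proof of $\ZF(1/2)$ has been announced very recently \cite{ERH}. We have not verified it and do not rely on it, but we keep $\beta$ as a parameter.

Given \eqref{liu}, the conditional arguments of \cite{BGN} can be repeated with smaller exponents, so that \eqref{bgn2} no longer needs GRH. We do not count this as a contribution of the present article. Those arguments use a first moment. Even under GRH they bound the proportion of $p\le x$ with $P(a_f(p))\le x^{1/u}$ by no less than a multiple of $1/u$, and so they save at most a factor $\log x$. For ordinary integers the corresponding proportion is Dickman's function $\varrho(u)=u^{-(1+o(1))u}$ (see \cite[Chapter III.5]{Te}). Our main theorem gives decay of this kind, uniformly in the whole range.

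\begin{thm}\label{thm1}
Let $f$ be a non-CM normalized cuspidal Hecke eigenform of even weight $k\ge2$ for $\Gamma_0(N)$ with integer coefficients. For $2\le y\le x$ put $u=\log x/\log y$. Then
$$
\#\{p\le x: P(a_f(p))\le y\}\ \ll_f\ \pi(x)\,u^{-u/16}+x^{19/20}.
$$
More generally, if $\ZF(\beta)$ holds and $0<\theta<(1-\beta)/2$, then
\begin{equation}\label{main}
\#\{p\le x: P(a_f(p))\le y\}\ \ll_{f,\beta,\theta}\ \pi(x)\,u^{-\theta u}+x^{1-4\theta/5}.
\end{equation}
\end{thm}

Letting $u$ tend to infinity slowly recovers \eqref{bgn2}. At the other end of the range we get a power saving.

\begin{cor}\label{cor1}
Let $f$ be as in Theorem \ref{thm1} and fix $A\ge5/4$. Then
$$
P(a_f(p))>(\log p)^A
$$
for all but $O(x^{1-1/(16A)})$ primes $p\le x$. In particular, \eqref{bgn} fails for only $O(x^{19/20})$ primes $p\le x$.
\end{cor}

\begin{rmk}
Under GRH, the second term of \eqref{main} becomes $x^{4/5+\e}$. Up to $\e$, this is the bound obtained under GRH in \cite{MMS} for the number of $p\le x$ at which $a_f(p)$ takes a single non-zero value.
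\end{rmk}

On a set of positive density we obtain fixed powers of $p$.

\begin{thm}\label{thm2}
Let $f$ be as in Theorem \ref{thm1} and suppose that $\ZF(\beta)$ holds. Let $0<\theta_1\le\theta<(1-\beta)/2$ and $\theta_1\le(1-\beta)/3$. Then the primes with $P(a_f(p))>p^{\theta}$ have lower density at least
$$
1-\frac{2\theta_1}{k-1}-\log\frac{\theta}{\theta_1}.
$$
\end{thm}

Thus, unconditionally, $P(a_f(p))>p^{1/24}$ with lower density at least $1-\frac1{12(k-1)}$, and $P(a_f(p))>p^{1/16}$ with lower density greater than $0.51$. Under GRH, we get $p^{1/13}$ with the same density as in \eqref{bgn3}, $p^{1/6}$ with lower density at least $1-\frac1{3(k-1)}$, and $p^{1/4-\e}$ with lower density greater than $1/4$.

We next remove the hypotheses on $f$, at the cost of an unspecified exponent. For an algebraic integer $\alpha$, let $P(\alpha)$ be $P$ of its norm. This does not depend on the number field in which the norm is taken.

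\begin{thm}\label{thm3}
Let $f$ be any cusp form of integral weight $k\ge2$ for $\Gamma_1(N)$ whose Fourier coefficients are algebraic integers. There is a constant $c=c(f)>0$ such that, for $2\le y\le x$ and $u=\log x/\log y$,
$$
\#\{p\le x: a_f(p)\ne0,\ P(a_f(p))\le y\}\ \ll_f\ \pi(x)\,u^{-cu}+x^{1-c}.
$$
\end{thm}

Here $f$ need not be an eigenform, and it may have complex multiplication. Theorem \ref{thm3} follows from a result on families of $\ell$-adic representations (Theorem \ref{thm4}), which also covers the number of points modulo $p$ on any smooth projective variety. The following consequence of a theorem of Fouvry and Iwaniec \cite{FI} shows that the factor $u^{-cu}$ in Theorem \ref{thm3} is optimal apart from the value of $c$.

\begin{prop}\label{sharp}
Let $f$ be the CM newform of weight $2$ attached to the curve $Y^2=X^3-X$. For every fixed $u\ge2$,
$$
\liminf_{x\to\infty}\frac{\#\{p\le x: a_f(p)\neq0,\ P(a_f(p))\le x^{1/u}\}}{\pi(x)}\ \gg\ \varrho(u/2)^2
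$$
with an absolute implied constant. The right side is $u^{-(1+o(1))u}$ as $u\to\infty$.
\end{prop}

\begin{rmk}
For $f$ as in Theorem \ref{thm1} and fixed $u$, comparison with random integers of size $x^{(k-1)/2}$ suggests that the left side of \eqref{main} is asymptotic to $\varrho((k-1)u/2)\pi(x)$. This corresponds to $\theta=(k-1)/2$. We do not prove this, nor any lower bound for non-CM forms.
\end{rmk}

Let us indicate the ideas of the proofs. The conditional results of \cite{BGN} rest on an estimate from \cite{MM} for the number of $p\le x$ with $d\mid a_f(p)$, whose error term carries a factor $d^3$. We majorize the condition that a matrix has trace zero by counting the matrices that anticommute with it. This lowers $d^3$ to $d$ for every modulus. A weighted form of Rankin's method then gives Theorem \ref{thm1} without loss of logarithms. For Theorem \ref{thm3} we use no description of the $\ell$-adic images. We bound the local densities by running the Chebotarev theorem backwards: if they were too large, some non-zero coefficient would have a divisor larger than itself.

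\section{Preliminaries}

From now on $\beta$ is a number for which $\ZF(\beta)$ holds, and $\eta=1-\beta$. We write $\GQ=\mathrm{Gal}(\overline\Q/\Q)$, and $\sigma_p$ denotes a Frobenius element at $p$. Euler's function is $\varphi$, and $\omega(d)$ is the number of distinct primes dividing $d$.

\subsection{The Chebotarev density theorem}

Let $G$ be a finite group. Call a character of $G$ \emph{monomial} if it comes from a representation by monomial matrices. Equivalently, it is a sum of characters induced from degree one characters of subgroups. For a class function $w$ on $G$, let $\langle w\rangle$ be its mean value, and put
$$
\|w\|=\inf\Big\{\sum_i|c_i|\psi_i(1)\ :\ w=\sum_ic_i\psi_i,\ \ \psi_i\text{ monomial}\Big\}.
$$
This is a variant of the Littlewood norm used by Bella\"iche \cite{Be}. Tensor products and pull-backs of monomial representations are monomial. Hence $\|w_1w_2\|\le\|w_1\|\,\|w_2\|$, and pulling back along a homomorphism does not increase the norm.

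Let $H$ be a subgroup of $G$, and let $Y\subset H$ be the inverse image of $t$ elements under a homomorphism from $H$ onto an abelian group. By Parseval's identity and Cauchy's inequality, the absolute values of the Fourier coefficients of $1_Y$ have sum at most $t^{1/2}$. Therefore
\begin{equation}\label{ind}
\|\Ind_H^G1_Y\|\le t^{1/2}[G:H].
\end{equation}
If $C$ is the conjugacy class of $g$ and $H$ is generated by $g$, then $1_C=\frac{|C|}{[G:H]}\Ind_H^G1_{\{g\}}$. So, for every union $C$ of conjugacy classes,
\begin{equation}\label{deur}
\|1_C\|\le|C|.
\end{equation}

The next lemma is the classical argument of \cite{LO,MMS} with $\beta$ in place of $1/2$. See also \cite{FSW} for the Chebotarev theorem under a zero-free half-plane.

\begin{lem}\label{cheb}
Let $G$ be the group of a finite Galois extension of $\Q$ which is unramified at the primes not dividing the positive integer $M$. For every class function $w$ on $G$ and $x\ge2$,
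$$
\sum_{p\le x,\ p\nmid M}w(\sigma_p)=\langle w\rangle\,\pi(x)+O\big(\|w\|\,x^{\beta}\log(M|G|x)\big),
$$
with an absolute implied constant.
\end{lem}

\begin{proof}
It suffices to treat $w=\Ind_H^G\chi$ with $\chi$ of degree one, and with $n=[G:H]$ in place of $\|w\|$. The Artin $L$-function of $w$ is the Hecke $L$-function of $\chi$. It is a factor of the Dedekind zeta function of the field cut out by $\chi$, and the other factors are also Hecke $L$-functions. So it has no zero with $\Re s>\beta$. The logarithm of its conductor is $O(n\log(M|G|))$ by \cite[Proposition 2.5]{MMS}.

Put $\cL=n\log(M|G|x)$. The explicit formula truncated at height $x$ (see \cite{LO} or \cite[Chapter 5]{IK}) gives
$$
\sum_{p\le x,\ p\nmid M}w(\sigma_p)\log p=\langle w\rangle x-\sum_{|\Im\xi|\le x}\frac{x^{\xi}-1}{\xi}+O(x^{1/2}\cL).
$$
Here $\xi$ runs over the non-trivial zeros, and the error term includes the higher prime powers and the primes dividing $M$. There are $O(\cL)$ of these zeros with imaginary part in any unit interval, and each contributes $O(x^\beta\min(\log x,|\xi|^{-1}))$. So the sum over zeros is $O(x^\beta\cL\log x)$. Partial summation gives the lemma with $\int_2^xdt/\log t$ in place of $\pi(x)$. The case of the trivial extension allows us to replace this integral by $\pi(x)$.
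\end{proof}

\subsection{$\ell$-adic Galois representations}\label{gal}

Let $f$ be a newform of weight $k\ge2$, level dividing $N$ and character $\chi$, with coefficients in a number field $K$. Deligne \cite{De1} attached to $f$ continuous representations
$$
\rho_{f,\ell}:\GQ\to\GL_2(\cO_K\otimes\Z_\ell),
$$
unramified outside $\ell N$. For $p\nmid\ell N$, the characteristic polynomial of $\rho_{f,\ell}(\sigma_p)$ is $T^2-a_f(p)T+\chi(p)p^{k-1}$. All complex absolute values of its roots equal $p^{(k-1)/2}$ \cite{De2}. By Carayol's local-global compatibility \cite{Ca}, for each $q\mid N$ there is one open subgroup of the inertia group at $q$ which acts unipotently in $\rho_{f,\ell}$ for all $\ell\neq q$.

Now let $f$ be as in Theorem \ref{thm1}. Its coefficients at $p\nmid N$ are those of a non-CM newform with $K=\Q$ and $\chi=1$. For $d\geq1$, the $\rho_{f,\ell}$ give a representation modulo $d$. Its image $G_d$ lies in
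$$
\cG_d=\{g\in\GL_2(\Z/d\Z):\det g\text{ is a $(k-1)$-th power}\}.
$$
We need the following form of the open image theorem (see Ribet \cite{Ri} and Loeffler \cite[Theorem 2.3.1]{Lo}).

\begin{lem}\label{image}
The index $[\cG_d:G_d]$ is bounded in terms of $f$. It equals $1$ if $d$ is coprime to a certain positive integer depending only on $f$.
\end{lem}

For general families we use instead the following case of Serre's independence criterion \cite[Th\'eor\`eme 1]{Se13}.

\begin{thm}\label{serre}
Fix $n$ and $N$. For each $\ell$, let $\rho_\ell:\GQ\to\GL_n(\Z_\ell)$ be continuous and unramified outside $\ell N$. Suppose that there is a number field $F$ such that, for all $\ell$, the image under $\rho_\ell$ of the inertia group at any finite place of $F$ not above $\ell$ is a pro-$\ell$ group. Then $\GQ$ has an open subgroup $H$ for which $H\to\prod_\ell\rho_\ell(H)$ is surjective.
\end{thm}

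\subsection{The Sato--Tate theorem and Gaussian primes}

Let $f$ be as in Theorem \ref{thm1}. By \cite{BGHT}, the numbers $a_f(p)/p^{(k-1)/2}$ are equidistributed with respect to a measure without atoms. Hence
\begin{equation}\label{st}
|a_f(p)|\ge \frac{x^{(k-1)/2}}{\log x}\qquad\text{for all but $o(\pi(x))$ primes $p\le x$.}
\end{equation}
Proposition \ref{sharp} uses the next result, which is \cite[Theorem 1]{FI}. In it $\Lambda$ is von Mangoldt's function, $\chi_4$ is the non-trivial character modulo $4$, and $r,s$ run over positive integers.

\begin{thm}\label{fi}
Put $\psi(r)=\prod_{q\nmid r}\big(1-\frac{\chi_4(q)}{q-1}\big)$. For $A>0$ and complex numbers $\lambda_r$ with $|\lambda_r|\le1$,
$$
\sum_{r^2+s^2\le x}\lambda_r\Lambda(r^2+s^2)=\sum_{r^2+s^2\le x}\lambda_r\psi(r)+O_A\big(x(\log x)^{-A}\big).
$$
\end{thm}

\subsection{Friable integers in a sequence}

The following weighted form of Rankin's method needs only upper bounds for divisibility. A function $h$ on the positive integers is multiplicative if $h(1)=1$ and $h(d_1d_2)=h(d_1)h(d_2)$ for coprime $d_1,d_2$.

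\begin{lem}\label{friable}
Let $y\ge2$ and $D\ge1$, and put $v=\log D/\log y$. Let $(b_i)_{i\in I}$ be a finite family of $y$-friable integers with $|b_i|>D$. Suppose that
$$
\#\{i\in I: d\mid b_i\}\le Xh(d)\qquad\text{for all }d\le D,
$$
where $h\ge0$ is multiplicative. Then for every $\alpha>0$ we have
$$
\#I\le X\,2^{v}\,y^{\alpha}D^{-\alpha}e^{E},\qquad
E=\frac1{\log y}\sum_{q\le y}\sum_{m\ge1}h(q^m)\max(q^m,y)^{\alpha}\log q^m .
$$
\end{lem}

\begin{proof}
Define multiplicative functions $d\mapsto d^*$ and $\lambda$ by
$$
(q^m)^*=\max(q^m,y),\qquad \lambda(q^m)=\frac{\log q^m}{\log y}.
$$
Then $d\le d^*$ and $y^{\omega(d)}\le d^*$. We claim that every $y$-friable integer $b>D$ satisfies
\begin{equation}\label{claim}
\sum_{d\mid b,\ D/y<d^*\le D}\lambda(d)\ \ge\ 2^{-v}.
\end{equation}

By a component of an integer we mean a prime power dividing it exactly. Let $t$ be the product of the components of $b$ that exceed $y$. Starting from the other components, we merge two factors not exceeding $\sqrt y$ for as long as this is possible. We obtain $b=t\,r_0r_1\cdots r_s$ with pairwise coprime factors, $r_0\le\sqrt y$, and $\sqrt y<r_i\le y$ for $1\le i\le s$. In particular $y^st^*=y^st>D/y$.

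Consider the pairs $(j,e)$, where $0\le j\le s$ and $e$ is a divisor of $t$ all of whose components exceed $\sqrt y$. We can pass from $(0,1)$ to $(s,t)$ through such pairs by steps of three kinds:
\begin{itemize}
\item increase $j$ by one;
\item for a prime $q\mid t$ with $q\nmid e$, multiply $e$ by the largest power of $q$ not exceeding $y$ (this power exceeds $\sqrt y$);
\item multiply $e$ by a prime dividing both $e$ and $t/e$.
\end{itemize}
Each step multiplies $y^je^*$ by at most $y$. So the first pair with $y^je^*>D/y$ also has $y^je^*\le D$. For this pair, take all $d=ed_1\cdots d_j$ with $d_i$ a component of $r_i$. These are distinct divisors of $b$ with $d^*=y^je^*$. The sum of $\lambda(d)$ over them is
$$
\lambda(e)\prod_{i=1}^j\frac{\log r_i}{\log y}\ \ge\ 2^{-\omega(e)-j}\ \ge\ 2^{-v}.
$$
This proves \eqref{claim}. Summing it over the numbers $b=|b_i|$ gives
$$
2^{-v}\#I\le X\sum_{\substack{P(d)\le y\\ D/y<d^*\le D}}\lambda(d)h(d)
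\le X\Big(\frac yD\Big)^{\alpha}\sum_{P(d)\le y}\lambda(d)h(d)(d^*)^{\alpha}.
$$
The last sum is an Euler product, and is at most $e^E$.
\end{proof}

\section{Largest prime factor of Fourier coefficients of eigenforms}

In this section $f$ is as in Theorem \ref{thm1}. Implied constants may depend on $f$, on $\beta$ and on the fixed exponents. Put
$$
\pi_f(x,d)=\#\{p\le x: d\mid a_f(p)\}.
$$
We begin with three lemmas. For $g\in\GL_2(\Z/d\Z)$ define
$$
w_d(g)=\frac1{d^2}\,\#\{X\in M_2(\Z/d\Z):\ \tr X=0,\ \ gXg^{-1}=-X\}.
$$

\begin{lem}\label{major}
The non-negative class function $w_d$ has the following properties.
\begin{enumerate}
\item[(a)] If $\tr g=0$, then $w_d(g)\ge1$.
\item[(b)] $\|w_d\|\le d$.
\item[(c)] The mean value of $w_d$ on $\cG_d$ is at most $\gcd(2,d)/\varphi(d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the additive group of the $d^3$ matrices of trace zero.

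(a) For $2\times2$ matrices over any commutative ring,
$$
gX+Xg=(\tr g)X+(\tr X)g+\big(\tr(gX)-\tr g\,\tr X\big)I.
$$
So if $\tr g=0$, then $g$ anticommutes with every element of the kernel of the map $V\to\Z/d\Z$, $X\mapsto\tr(gX)$. This kernel has at least $d^2$ elements.

(b) The group acts by conjugation on the even and on the odd functions on $V$. Both representations are monomial, with bases made of the non-zero functions $1_{\{X\}}\pm1_{\{-X\}}$. Their dimensions add up to $d^3$, and the difference of their characters is $d^2w_d$.

(c) The function $w_d$ is invariant under scalars, and $(\det g)^{(k-2)/2}g\in\cG_d$ for every $g$. So the mean value on $\cG_d$ equals the mean value on $\GL_2(\Z/d\Z)$. For given $X$, the set of $g$ with $gXg^{-1}=-X$ is empty or a coset of the centralizer of $X$. Hence the mean value of $d^2w_d$ is at most the number of orbits of $\GL_2(\Z/d\Z)$ on $V$. This number is multiplicative in $d$, so let $d=q^m$.

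Given $X\in V$, let $j\le m$ be maximal such that $X$ is scalar modulo $q^j$. Write $X=sI+q^jY$, with $0\le s<q^j$ and $Y$ defined modulo $q^{m-j}$. If $j<m$, then $Y$ is not scalar modulo $q$. It therefore has a cyclic vector, and is determined up to conjugacy by its trace and determinant. The condition $\tr X=0$ forces $q^j\mid2s$, which leaves at most $\gcd(2,q)$ values of $s$, and it then determines $\tr Y$. So the number of orbits is at most
$$
\gcd(2,q)\sum_{j=0}^mq^{m-j}\ \le\ \gcd(2,q)\frac{q^{2m}}{\varphi(q^m)},
$$
which proves (c).
\end{proof}

\begin{lem}\label{bt}
For $d\ge1$ and $x\ge2$,
$$
\pi_f(x,d)\le J(d)\frac{\pi(x)}{\varphi(d)}+O\big(d\,x^{\beta}\log(dx)\big).
$$
Here $J(d)\ll1$, and $J(d)=1$ if $d$ is coprime to a certain positive integer depending only on $f$.
\end{lem}

\begin{proof}
Put $J(d)=\gcd(2,d)[\cG_d:G_d]$. This has the stated properties by Lemma \ref{image}. Since $w_d\ge0$, its mean value on $G_d$ is at most $J(d)/\varphi(d)$. Apply Lemma \ref{cheb} to the restriction of $w_d$ to $G_d$, with $M=dN$, and use Lemma \ref{major}(a) and (b). The primes dividing $dN$ are absorbed in the error term.
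\end{proof}

Small values of $a_f(p)$ have no large divisors and need a separate argument. We combine $w_d$ with the method of \cite{MMS}, which passes to a Borel subgroup and averages over an auxiliary prime.

\begin{lem}\label{small}
Fix $0<\theta<\eta/2$. Uniformly for integers $b$ with $1\le|b|\le x^{\theta}$,
$$
\#\{p\le x:a_f(p)=b\}\ \ll\ |b|^{-1/5}\,x^{1-2\eta/5}\log x .
$$
\end{lem}

\begin{proof}
Let $x$ be large, and put $d=|b|$ and $L=(x^{\eta/2}/d)^{4/5}$. Then $L$ is at least a fixed positive power of $x$. Let $\ell\in(L,2L]$ be a prime not dividing $dN$.

For $g\in\GL_2(\F_\ell)$, let $v_\ell(g)$ be the number of $g$-stable lines in $\F_\ell^2$ if $\tr g=b$, and $0$ otherwise. This function is induced from the upper triangular subgroup, of index $\ell+1$, by the indicator function of the condition that the two diagonal entries add up to $b$. At most $\ell-1$ of the $(\ell-1)^2$ possible diagonals satisfy this condition. So $\|v_\ell\|\ll\ell^{3/2}$ by \eqref{ind}. Moreover, the mean value of $v_\ell$ is at most $1/(\ell-1)$ on $\GL_2(\F_\ell)$, and hence at most $(k-1)/(\ell-1)$ on $\cG_\ell$.

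Regard $w_dv_\ell$ as a function on $G_{d\ell}\subset\cG_d\times\cG_\ell$. Lemmas \ref{cheb}, \ref{image} and \ref{major} give
\begin{equation}\label{wv}
\sum_{p\le x,\ p\nmid d\ell N}w_d(\sigma_p)v_\ell(\sigma_p)\ \ll\ \frac{\pi(x)}{\varphi(d)L}+dL^{3/2}x^{\beta}\log x\ \ll\ \frac{x\log x}{dL},
\end{equation}
because $d^2L^{5/2}=x^\eta$.

Now let $p\le x$ satisfy $p\nmid dN$ and $a_f(p)=b$. The integer $\Delta=b^2-4p^{k-1}$ is non-zero as $k-1$ is odd, so $-4x^{k-1}\le\Delta<0$. Lemma \ref{cheb} for $\Q(\sqrt\Delta)$ shows that $\Delta$ is a square modulo
$$
\tfrac12\big(\pi(2L)-\pi(L)\big)+O(L^{\beta}\log x)\ \gg\ \frac{L}{\log L}
$$
primes $\ell\in(L,2L]$ not dividing $dpN$. For each of them $w_d(\sigma_p)v_\ell(\sigma_p)\ge1$. Summing \eqref{wv} over $\ell$, we find that the number of such $p$ is $O(x\log x/(dL))$. This is the stated bound, and it also covers the $O(\log x)$ primes dividing $dN$.
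\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By \eqref{liu} we may take $\eta=0.1251>1/8$, and then $\theta=1/16$ is allowed. So it suffices to prove \eqref{main}. We may assume that $x$ is large and $u\ge2$. Fix $\theta'$ with $\theta<\theta'<\eta/2$, and put
$$
D=x^{\theta'},\qquad \alpha=\min\Big(\frac{\log u}{\log y},\ \frac45\Big).
$$
Then $y^\alpha\le u$ and $D^{-\alpha}=\max(u^{-\theta'u},x^{-4\theta'/5})$. We first show that
\begin{equation}\label{goal}
\#\{p\le x:P(a_f(p))\le y\}\ \ll\ \pi(x)\,e^{O(u)}D^{-\alpha}.
\end{equation}
Since $D^2x^\beta\log x\ll\pi(x)$, Lemma \ref{bt} gives
\begin{equation}\label{level}
\pi_f(x,d)\ll\frac{\pi(x)}{\varphi(d)}\qquad(d\le D).
\end{equation}
We divide the primes counted in \eqref{goal} into three classes.

\smallskip
\emph{Primes with $a_f(p)=0$.} Take for $d$ in \eqref{level} a power of $2$ in $(D/2,D]$. This shows that there are $O(\pi(x)/D)$ such primes.

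\smallskip
\emph{Primes with $|a_f(p)|>D$.} By \eqref{level}, Lemma \ref{friable} applies with $X\ll\pi(x)$, $h=1/\varphi$ and $v=\theta'u$. We have
$$
E\log y\ \le\ 2y^\alpha\sum_{q^m\le y}\frac{\log q^m}{q^m}+2\sum_{q\le y}\ \sum_{m:\,q^m>y}\frac{\log q^m}{q^{m(1-\alpha)}}.
$$
The first term is $O(y^\alpha\log y)$. The least power of $q$ exceeding $y$ is at most $y^2$, and $1-\alpha\geq1/5$. So the inner sum in the second term is at most
$$
y^{\alpha-1}\sum_{i\ge0}2^{-i/5}(i+2)\log y\ \ll\ y^{\alpha-1}\log y .
$$
Hence $E\ll y^\alpha\le u$, and this class satisfies the bound \eqref{goal}.

\smallskip
\emph{Primes with $1\le|a_f(p)|\le D$.} For $1\le b\le D$ we have $b^{-1/5}\le D^{4/5-\alpha}b^{\alpha-1}$. By Lemma \ref{small}, the number of primes in this class is
\begin{equation}\label{third}
\ll\ x^{1-2\eta/5}(\log x)\,D^{4/5-\alpha}\prod_{q\le y}(1-q^{\alpha-1})^{-1}.
\end{equation}
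Now $1-q^{\alpha-1}\ge1-2^{-1/5}>1/8$, and $q^\alpha-1\le y^\alpha\log q/\log y$ by convexity. So
$$
\frac{1-q^{-1}}{1-q^{\alpha-1}}=1+\frac{q^\alpha-1}{q(1-q^{\alpha-1})}\le1+\frac{8u\log q}{q\log y}.
$$
By Mertens' estimates, the product in \eqref{third} is $\ll e^{O(u)}\log y$. As $D^{4/5}x^{-2\eta/5}$ is a fixed negative power of $x$, this class also satisfies the bound \eqref{goal}.

\smallskip
This proves \eqref{goal}. If $y\ge\log x$, then $e^{O(u)}=x^{o(1)}$. Also $e^{O(u)}u^{-\theta'u}\ll u^{-\theta u}$, so \eqref{main} follows. If $y<\log x$, we apply \eqref{goal} with $\log x$ in place of $y$. Then $\alpha=4/5$, and the resulting bound is $O(x^{1-4\theta/5})$. \qed

\subsection{Proof of Corollary \ref{cor1}}

Take $\beta=0.8749$, $\theta=0.06252>1/16$ and $y=(\log x)^A$ in \eqref{main}. Then $u^{-\theta u}=x^{-\theta/A+o(1)}$, and $4\theta/5\ge\theta/A$. So both terms are $O(x^{1-1/(16A)})$. The last assertion follows from the case $A=5/4$. \qed

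\subsection{Proof of Theorem \ref{thm2}}

We discard two sets of primes, and then use the first moment argument of \cite{BGN}. By continuity in $\theta_1$, we may assume that $\theta_1<\eta/3$. Put $y=x^{\theta_1}$.

First we discard the $p\le x$ for which $a_f(p)$ is divisible by a prime in $(y,x^\theta]$. By Lemma \ref{bt}, for large $x$ their number is at most
$$
\sum_{y<q\le x^\theta}\frac{\pi(x)}{q-1}+O(x^{2\theta+\beta}\log x)=\Big(\log\frac\theta{\theta_1}+o(1)\Big)\pi(x).
$$
For $q\le y$, let $Q_q$ be the least power of $q$ exceeding $y$, so that $\max(y,q^2)\le Q_q\le y^2$. Next we discard the $p\le x$ for which some $Q_q$ divides $a_f(p)$. They include the primes with $a_f(p)=0$, and their number is at most
$$
\sum_{q\le y}\pi_f(x,Q_q)\ \ll\ \frac{\pi(x)}{\sqrt y}+y^3x^\beta\log x=o(\pi(x)).
$$

Let $S$ be the set of the remaining $p\le x$ with $P(a_f(p))\le x^\theta$. For $p\in S$, every prime power dividing $a_f(p)$ is at most $y$. Using Lemma \ref{bt} once more, we get
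$$
\sum_{p\in S}\log|a_f(p)|\le\sum_{q^m\le y}\pi_f(x,q^m)\log q\le\pi(x)\big(\log y+O(1)\big).
$$
Together with \eqref{st}, this gives $\#S\le\big(\frac{2\theta_1}{k-1}+o(1)\big)\pi(x)$. Every $p\le x$ with $P(a_f(p))\le p^\theta$ was discarded or lies in $S$, and the theorem follows. \qed

\section{Largest prime factor of Frobenius traces}

We call a sequence of rational integers $(a(p))_{p\nmid N}$ a \emph{trace sequence} if there are $n\ge1$ and $B>0$ with the following properties.
\begin{enumerate}
\item[(i)] There are representations $\rho_\ell:\GQ\to\GL_n(\Z_\ell)$, one for each $\ell$, which satisfy the hypotheses of Theorem \ref{serre}.
\item[(ii)] For each $\ell$ there is a polynomial $\Phi_\ell$ over $\Z_\ell$, of degree at most $n$ in the matrix entries, such that $a(p)=\Phi_\ell(\rho_\ell(\sigma_p))$ for all $p\nmid\ell N$ and all choices of $\sigma_p$.
\item[(iii)] $|a(p)|\le p^B$ for all $p\nmid N$.
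\end{enumerate}
For example, let $X$ be smooth and projective over $\Z[1/N]$. By \cite{De2} and \cite[\S3.2]{Se13}, the numbers $\#X(\F_p)$ form a trace sequence, and so do the traces of Frobenius on each cohomology group of $X$.

\begin{thm}\label{thm4}
Let $(a(p))_{p\nmid N}$ be a trace sequence. Let $\Sigma$ be the set of integers $b$ such that $a(p)=b$ on a set of primes of positive upper density. Then $\Sigma$ is finite, and there is $c>0$ such that, for $2\le y\le x$ and $u=\log x/\log y$,
$$
\#\{p\le x:\ p\nmid N,\ a(p)\notin\Sigma,\ P(a(p))\le y\}\ \ll\ \pi(x)\,u^{-cu}+x^{1-c}.
$$
Both $c$ and the implied constant depend only on the sequence.
\end{thm}

We need a bound for the measure of the set on which a polynomial is $\ell$-adically small. For fixed $\ell$, estimates of this kind go back to Serre \cite{Se81}. The point of the next lemma is its uniformity in $\ell$ and in the group.

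\begin{lem}\label{local}
For each $n\geq1$ there is $\kappa\ge1$ with the following property. Let $\ell$ be a prime and $\Gamma$ a closed subgroup of $1+\ell^2M_n(\Z_\ell)$. Let $\Phi$ be a polynomial over $\Q_\ell$ of degree at most $n$ in the matrix entries, with $s=\max_\Gamma|\Phi|_\ell>0$. Then for every $\e>0$ the set
$$
Z=\{g\in\Gamma:|\Phi(g)|_\ell\le\e s\}
$$
has normalized Haar measure at most $\kappa\e^{1/\kappa}$.
\end{lem}

\begin{proof}
We may assume that $\e<1$. Replacing $g$ by $(1\oplus g)^{\otimes n}$, we may assume that $\Phi$ is a linear form on matrices of size $r=(n+1)^n$. After a translation in $\Gamma$, we may also assume that $|\Phi(1)|_\ell=s$.

Fix $g\in\Gamma$ and write $g=\exp(\ell^2Y)$ with $Y\in M_r(\Z_\ell)$. For $t\in\Z_\ell$,
$$
\Phi(g^t)=\sum_{j\ge0}c_jt^j,\qquad c_j=\frac{\ell^{2j}}{j!}\Phi(Y^j).
$$
Put $R=\max_{0\le i<r}|\Phi(Y^i)|_\ell>0$. By the Cayley--Hamilton theorem, $|\Phi(Y^j)|_\ell\le R$ for all $j$, and so $|c_j|_\ell\le R\ell^{-j}$. On the other hand, $|c_i|_\ell\ge R\ell^{-2r}$ for some $i<r$. Hence $\max_j|c_j|_\ell$ is attained only at indices $j\le2r$. This maximum is at least $|c_0|_\ell=s$. By the Weierstrass preparation theorem, there is a monic polynomial $W$ of degree at most $2r$ such that
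$$
|\Phi(g^t)|_\ell\ge s\,|W(t)|_\ell\qquad(t\in\Z_\ell).
$$
If $g^t\in Z$, then $t$ lies within $\e^{1/(2r)}$ of a root of $W$. So the set of such $t\in\Z_\ell$ has measure at most $2r\e^{1/(2r)}$.

For $t\in\Z_\ell^\times$, the map $g\mapsto g^t$ permutes every finite quotient of the pro-$\ell$ group $\Gamma$, and hence preserves Haar measure. Since $\Z_\ell^\times$ has measure at least $1/2$, Fubini's theorem on $\Gamma\times\Z_\ell^\times$ shows that $Z$ has measure at most $4r\e^{1/(2r)}$. We take $\kappa=4r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

We may assume that $N$ is even. All constants below depend only on the sequence and the data in (i)--(iii). Let $\mu$ be the Haar probability measure on $\GQ$, and put $\phi_\ell=\Phi_\ell\circ\rho_\ell$. Frobenius elements are dense, so (ii) shows that $\phi_\ell:\GQ\to\Z_\ell$ is a class function.

For $d\ge2$, let $U(d)$ be the group of $g\in\GQ$ such that $\rho_\ell(g)\equiv1\pmod{\ell^m}$ for every prime power $\ell^m$ dividing $d$. It is open and normal, of index at most $d^{n^2}$, and its fixed field is unramified outside $dN$. The function $\phi_\ell$ is constant modulo $\ell^m$ on the cosets of $U(\ell^m)$.

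Let $\cC$ be a union of cosets of $U(d)$ which is stable under conjugation. By Lemma \ref{cheb} and \eqref{deur}, the number of $p\le x$ with $p\nmid dN$ and $\sigma_p\in\cC$ is $\mu(\cC)\big(\pi(x)+O(d^{n^2}x^\beta\log(dx))\big)$. So there is a constant $A\geq1$ such that
\begin{equation}\label{two}
\tfrac12\mu(\cC)\pi(x)\le\#\{p\le x:p\nmid dN,\ \sigma_p\in\cC\}\le2\mu(\cC)\pi(x)\qquad(x\ge d^A).
\end{equation}

Let $\Omega$ be the union of the cosets of $U(4)$ on which $\phi_2$ is not constant. It is stable under conjugation. Put
$$
\cS(x)=\{p\le x:p\nmid N,\ \sigma_p\in\Omega\},\qquad
\delta(\ell^m)=\mu\{g\in\Omega:\ell^m\mid\phi_\ell(g)\}.
$$

\smallskip
\emph{Step 1: single values.} On each coset of $U(4)$ in $\Omega$, the function $\phi_2$ takes two different values. So the maximum of $|\phi_2-b|_2$ on the coset is bounded below independently of $b\in\Z$. On each such coset we apply Lemma \ref{local} to $\Gamma=\rho_2(U(4))$ and a translate of $\Phi_2-b$. This gives
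$$
\mu\{g\in\Omega:\phi_2(g)\equiv b\!\!\pmod{2^m}\}\ll2^{-m/\kappa}.
$$
Now use \eqref{two} with $d=2^m$, where $2^m\le x^{1/A}<2^{m+1}$. With $c_1=1/(A\kappa)$, we get
\begin{equation}\label{single}
\#\{p\in\cS(x):a(p)=b\}\ll x^{1-c_1}\qquad\text{uniformly in }b\in\Z.
\end{equation}
By \eqref{two} and \eqref{single}, $\Sigma$ is exactly the set of values of $\phi_2$ on the cosets of $U(4)$ outside $\Omega$. Thus $\Sigma$ is finite, and all primes counted in the theorem lie in $\cS(x)$.

\smallskip
\emph{Step 2: high powers of $\ell$.} Let $\ell$ be any prime, and consider a coset of $U(4\ell^2)$ in $\Omega$. The union $\cC$ of its conjugates has measure at least $\ell^{-4n^2}$. Apply \eqref{two} and \eqref{single} at $x=\ell^{A_1}$, where $A_1$ is a sufficiently large constant independent of $\ell$. The lower bound in \eqref{two} then exceeds the upper bound in \eqref{single}. So there is a prime $p\le\ell^{A_1}$ with $p\nmid\ell N$, $\sigma_p\in\cC$ and $a(p)\neq0$.

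Some choice of $\sigma_p$ lies in the given coset, and by (iii),
$$
|\phi_\ell(\sigma_p)|_\ell=|a(p)|_\ell\ge|a(p)|^{-1}\ge\ell^{-A_1B}.
$$
Lemma \ref{local}, applied on each coset with $\Gamma=\rho_\ell(U(4\ell^2))$, now gives $\delta(\ell^m)\le\kappa\,\ell^{(A_1B-m)/\kappa}$. Hence there are $c_2>0$ and an integer $m_0\ge1$ such that
\begin{equation}\label{high}
\delta(\ell^m)\le\ell^{-2-2c_2m}\qquad\text{for all $\ell$ and all $m>m_0$.}
\end{equation}

\smallskip
\emph{Step 3: first powers on average.} Let $y\ge2$, and put $z=y^{A_2}$ with a sufficiently large constant $A_2$. For $\ell\le y$, we use \eqref{two} with $d=4\ell$ and \eqref{single} with $b=0$ to get
$$
\tfrac12\delta(\ell)\pi(z)\le\#\{p\in\cS(z):a(p)\ne0,\ \ell\mid a(p)\}+O(z^{1-c_1}).
$$
Multiply by $\log\ell$ and sum over $\ell\le y$. By (iii), the right side becomes at most $B\pi(z)\log z+O(yz^{1-c_1})$. Therefore
\begin{equation}\label{avg}
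\sum_{\ell\le y}\delta(\ell)\log\ell\ll\log y .
\end{equation}

\smallskip
\emph{Step 4: composite moduli.} Let $H$ be given by Theorem \ref{serre}. Intersecting $H$ with $U(4)$ only shrinks the factor at $2$ of its image, so we may assume that $H\subset U(4)$. Put $J=[\GQ:H]$, and let $h$ be the multiplicative function with $h(\ell^m)=J\delta(\ell^m)$.

The set $\Omega$ is a union of cosets of $H$. On each of them, events $\ell^m\mid\phi_\ell(g)$ belonging to distinct primes $\ell$ are independent, and have probability at most $h(\ell^m)$. By \eqref{two} with modulus $4d$,
\begin{equation}\label{comp}
\#\{p\in\cS(x):p\nmid d,\ d\mid a(p)\}\le2h(d)\pi(x)\qquad(4d\le x^{1/A}).
\end{equation}

\smallskip
\emph{Step 5: conclusion.} We may assume that $x$ is large and $u\ge2$. Put
$$
D=x^{c_1/2},\qquad\alpha=\min\Big(\frac{\log u}{m_0\log y},\ c_2\Big).
$$
Then $4D\le x^{1/A}$. By \eqref{single}, there are $O(x^{1-c_1/2})$ primes $p\in\cS(x)$ with $p\le y$ or $|a(p)|\le D$.

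Consider the other $p\in\cS(x)$ with $P(a(p))\le y$. Such a prime does not divide $a(p)$, because $p>y$. So \eqref{comp} allows us to apply Lemma \ref{friable} with $X=2\pi(x)$. To bound $E$, we use $\delta(\ell^m)\le\delta(\ell)$ and \eqref{avg} for $m\le m_0$. For $m>m_0$ we use $\max(\ell^m,y)\le y\ell^m$ and \eqref{high}. This gives
$$
E\ \ll\ \frac{y^{m_0\alpha}}{\log y}\sum_{\ell\le y}\delta(\ell)\log\ell+y^{\alpha}\sum_\ell\sum_{m>m_0}\frac{m\log\ell}{\ell^{2+c_2m}}\ \ll\ y^{m_0\alpha}\ \le\ u .
$$
The number of these primes is therefore
$$
\ll\ \pi(x)\,e^{O(u)}\max\big(u^{-c_1u/(2m_0)},\ x^{-c_1c_2/2}\big).
$$
For $y\ge\log x$ we have $e^{O(u)}=x^{o(1)}$, and the required bound follows. At $y=\log x$ the bound saves a fixed power of $x$, so it also covers all smaller $y$. \qed

\section{Largest prime factor of Fourier coefficients of arbitrary cusp forms}

\subsection{Proof of Theorem \ref{thm3}}

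The space of cusp forms of weight $k$ for $\Gamma_1(N)$ has a basis of forms $g(mz)$, where $m\mid N$ and $g$ is a newform of level dividing $N/m$. The coordinates of $f$ in this basis are algebraic. So there are newforms $f_1,\dots,f_r$ and algebraic numbers $\gamma_1,\dots,\gamma_r$ such that
$$
a_f(p)=\sum_{i=1}^r\gamma_i\,a_{f_i}(p)\qquad(p\nmid N).
$$
If $r=0$ there is nothing to prove. Let $K$ be a number field containing the $\gamma_i$ and the coefficients of the $f_i$, and put $e=[K:\Q]$. Choose an integer $M\ge2$ such that all $M\gamma_i$ lie in $\cO_K$, and set
$$
a(p)=N_{K/\Q}\big(Ma_f(p)\big).
$$

Let $\rho_\ell$ be the direct sum of the $\rho_{f_i,\ell}$, viewed over $\Z_\ell$. It has rank $n=2re$. The function $N_{K/\Q}\big(\sum_iM\gamma_i\tr\rho_{f_i,\ell}(g)\big)$ is a homogeneous polynomial $\Phi_\ell$ of degree $e$ in the entries of $\rho_\ell(g)$, with integer coefficients. The facts recalled in Subsection \ref{gal} show that $(a(p))$ is a trace sequence. For (i), one takes a field $F$ whose inertia groups above $N$ lie in the subgroups that act unipotently.

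We claim that $\Sigma\subset\{0\}$. Let $b\in\Sigma$. By Step 1 above, $\phi_2$ equals $b$ on some coset $gU(4)$. Fix a prime $p\nmid2N$ and $j\ge1$ with $\tau=\sigma_p^j\in U(4)$. Let $R$ be the characteristic polynomial of $\rho_2(\tau)^{\otimes e}$. Its roots are algebraic numbers of complex absolute value $p^{je(k-1)/2}>1$, so $R(1)\ne0$. Since $\Phi_2$ is homogeneous of degree $e$, the sequence $(\phi_2(g\tau^t))_{t\geq0}$ satisfies the linear recurrence with characteristic polynomial $R$. This sequence is constant and equal to $b$. Hence $bR(1)=0$, and $b=0$.

Finally, if $a_f(p)\neq0$ and $P(a_f(p))\le y$, then $a(p)\notin\Sigma$ and $P(a(p))\le\max(y,M)$. For $y\ge M$, Theorem \ref{thm4} gives the result. For $y<M$ we apply it with $M$ in place of $y$, and then its first term is $O(1)$. \qed

\subsection{Proof of Proposition \ref{sharp}}

It is classical that $a_f(p)=\pm2r$ if $p=r^2+s^2$ is an odd prime and $r$ is odd. Put $T=\sqrt x/2$, and let $\cR$ be the set of odd $x^{1/u}$-friable positive integers $r\le T$. The even friable integers up to $T$ are the doubles of the friable integers up to $T/2$. So Dickman's theorem gives $\#\cR\sim\frac12\varrho(u/2)T$ as $x\to\infty$.

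The function $\psi$ of Theorem \ref{fi} satisfies $\psi(r)\ge\psi(1)\varphi(r)/r$, and $\psi(1)>0$. By Cauchy's inequality, for large $x$,
$$
\sum_{r\in\cR}\psi(r)\ \gg\ (\#\cR)^2\Big(\sum_{r\le T}\frac r{\varphi(r)}\Big)^{-1}\ \gg\ \varrho(u/2)^2\,T .
$$
For each $r\le T$ there are $\gg\sqrt x$ positive integers $s$ with $r^2+s^2\le x$. Theorem \ref{fi}, with $\lambda_r$ the indicator function of $\cR$, now gives
$$
\sum_{r^2+s^2\le x,\ r\in\cR}\Lambda(r^2+s^2)\ \gg\ \varrho(u/2)^2\,x
$$
for large $x$. Higher prime powers contribute $o(x)$. Each prime occurs at most once, with weight at most $\log x$. So there are $\gg\varrho(u/2)^2\pi(x)$ primes $p\le x$ with $a_f(p)=\pm2r$ for some $r\in\cR$, as required. \qed

\end{document}
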